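# Redundancy and synergy of every order in synchronized networks with pairwise coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barà et al. recently observed that two synchronized oscillators carry both redundant and synergistic information about the state of their network. Their evidence is empirical, concerns pairs of units, and uses one definition of redundancy. Here this coexistence is proved, evaluated, and extended to groups of any size and to a class of definitions. We consider noisy networks with diffusive coupling of strength $g$ on any connected graph, whose intrinsic dynamics may be nonlinear, heterogeneous or chaotic. Up to an explicit error of optimal order $g^{-1/2}$, the Partial Information Decomposition (PID) of $n$ units reduces to $n$ atoms. The first is the information in the common signal. The others are synergies of orders $2,\dots,n$, given by a chi-square law that does not depend on the graph or on the units chosen. They are either all positive or all zero, and they survive as the signals become identical. Pairs can capture as little as $1/(n-1)$ of the total synergy. With read-out noise, pairwise synergy increases strictly with effective resistance. A separate inequality, which needs neither noise nor a model, establishes coexistence when the target mixes synchronous and asynchronous states.

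*Exact copies of a signal carry no synergy, so one might expect synergy to fade as a network synchronizes. It need not. The differences between units shrink, but their size still reflects the coupling strength, and information does not depend on scale. One unit gives no access to these differences, and each further unit supplies one more independent reading of their size. We show that this mechanism determines the entire information decomposition of a strongly coupled network.*

## I. Introduction

The PID of Williams and Beer [1] divides the information that several sources hold about a target into unique, redundant and synergistic parts. In the state-PID of Barà et al. [2], the sources are two network units and the target labels the state of the whole system. Using the estimator of Ref. [3] on Rössler networks, transistor circuits and cortical signals, they found that strong synchronization brings redundancy and synergy together. They identified the restriction to pairs and the choice of redundancy measure as limitations.

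Correlations that depend on a stimulus have long been known to produce synergy [4]. Closed-form decompositions are available when sources and target are jointly Gaussian [5,6], including a recent spectrum of multi-source synergistic effects [7]. Caprioglio et al. [8] derived conditions under which pairwise interactions make a Gaussian system synergy-dominated, mainly at weak coupling. Van Santen et al. [9] separated pairwise-generated from triadic synergy. These results do not give the state-PID of a nonlinear network. Fluctuations around synchrony have also been studied [10,11], with coherence as the quantity of interest.

This work solves the state-PID in the strongly coupled regime and addresses both limitations of Ref. [2]. Section III gives the decomposition for any number of sources, with error bounds at finite coupling. Section IV verifies the hypotheses for dissipative nonlinear oscillators and identifies the limit. Section V treats targets that include asynchronous states. All results are analytical.

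## II. Methods

A network of $M\ge2$ units produces the simultaneous readings $X=(X_1,\dots,X_M)$. Its parameters $\theta$ are drawn from a finite set with probabilities $p(\theta)>0$. The target $Y$ is a function of $\theta$ with $Q$ values, such as a quantized parameter grid. We write $X_A$ for the readings of a group $A$. The specific information of a variable $T$ is $I_y(T)=\mathrm{KL}(P_{T|y}\|P_T)$. Logarithms are natural.

### A. PID framework

Choose $n$ units as sources. An *atom* $\beta$ is a non-empty family of non-empty groups of sources, none containing another. It is *accessible* from $A$ if $A$ contains a member of $\beta$. A PID assigns masses $\Pi(\beta)$ such that
$$I(Y;X_A)=\sum_{\beta\text{ accessible from }A}\Pi(\beta).\tag{1}$$
The redundancy of several groups is the mass accessible from all of them. Let $U(A\backslash B)$ be the mass accessible from $A$ but not from $B$.

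Many PIDs have been proposed [12]. We call one *admissible* if all masses are non-negative and
$$U(A\backslash B)\le I(Y;T\,|\,T')\tag{2}$$
whenever $(Y,T)$ has the law of $(Y,X_A)$ and $(Y,T')$ has the law of $(Y,X_B)$. As observed by Bertschinger et al. [13], Eq. (2) holds for every non-negative definition whose two-source redundancy depends only on the two source–target marginals. Indeed, the unique information is then the same for $(T,T')$, where it equals $I(Y;T|T')$ minus a non-negative synergy.

The Williams–Beer PID used in Ref. [2] has redundancy $\sum_yp(y)\min_A I_y(X_A)$. Its masses are
$$\Pi(\beta)=\sum_y p(y)\,\mathrm{Leb}\big\{t>0:\ \text{for all }A,\ I_y(X_A)>t\iff\beta\text{ is accessible from }A\big\},\tag{3}$$
since summing Eq. (3) over the atoms accessible from given groups returns that redundancy. It is admissible, because
$$U(A\backslash B)=\sum_yp(y)\,[I_y(T)-I_y(T')]_+\le\sum_yp(y)\,[I_y(T,T')-I_y(T')].$$
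The minimum-mutual-information PID [5] is admissible for the same reason (see Ref. [14] for its analogue of Eq. (3)). So is the two-source PID of Ref. [13].

The *threshold atom* $\alpha_k$ consists of all groups of size $k$. It holds the information available from any $k$ sources and from no fewer. For $n=2$, the redundancy is $R=\Pi(\alpha_1)$ and the synergy is $S=\Pi(\alpha_2)$.

### B. Network model

For each $\theta$, the readings obey
$$\mathrm dX=(F-gLX)\,\mathrm dt+\sigma\,\mathrm dW.\tag{4}$$
We make three assumptions.

- $L\mathbf 1=0$, and the other $M-1$ eigenvalues of $L$ have positive real part. This includes the Laplacian of any connected weighted graph, or of any directed graph with a rooted spanning tree.
- $W$ is a Brownian motion with positive definite covariance $D$, normalized so that $D\succeq \mathrm{Id}$.
- $F$ is any non-anticipating process such that $(X,F)$ is stationary with finite second moments.

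Thus $F$ may involve hidden variables, delays and unequal units. The matrices $L$ and $D$ are fixed, while $g>0$, $\sigma>0$ and $F$ depend on $\theta$.

For a reference unit $r$, let $G_rx=(x_j-x_r)_{j\ne r}$. Then $G_rL=\tilde L_rG_r$, where $\tilde L_r$ has the non-zero eigenvalues of $L$. Let $C_r$ be the unique solution of
$$\tilde L_rC_r+C_r\tilde L_r^\top=2G_rDG_r^\top,\tag{5}$$
which is positive definite. Define
$$\tau=\frac{\sigma^2}{2g},\qquad\Lambda=\max_r\|C_r\|,\qquad\delta_\theta^2=\frac{\Lambda\,\mathbb E_\theta|F|^2}{g\sigma^2},\qquad\delta^2=\sum_\theta p(\theta)\delta_\theta^2.\tag{6}$$

Let $\gamma(x)$ be the density of $\mathcal N(0,\tau C_r)$ evaluated at $G_rx$. It does not depend on $r$: changing the reference is a linear map of determinant $\pm1$, which carries one solution of Eq. (5) to the other. For an undirected graph with $D=\mathrm{Id}$, one has $\gamma\propto e^{-x\cdot Lx/2\tau}$, and $(C_i)_{jj}$ is the effective resistance $\Omega_{ij}$.

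### C. Approximation of the stationary law

We use the Hellinger distance $d(p,q)=\|\sqrt p-\sqrt q\|_2$. It satisfies $d^2\le\mathrm{KL}$ and does not increase under processing.

We also use a theorem of Bogachev and Röckner [15,16], stated after a linear change of coordinates. Let $\mu$ be a probability measure and $b\in L^2(\mu)$ a vector field with
$$\int\Big[\tfrac{\sigma^2}{2}\operatorname{tr}(D\nabla^2\varphi)+b\cdot\nabla\varphi\Big]\mathrm d\mu=0\quad\text{for all }\varphi\in C_c^\infty.\tag{7}$$
Then $\mu$ has a density $\rho$ with $\sqrt\rho\in W^{1,2}$, and $\nabla\rho/\rho$ lies in the $L^2(\mu)$-closure $\mathcal G$ of the gradients of test functions.

The next lemma adapts the resulting Fisher-information estimate to the reference $\gamma$, which is constant along $\mathbf 1$. This choice leaves the common motion unrestricted.

**Lemma 1.** *For each $\theta$, $X$ has a density $\rho$. Its single-unit marginals satisfy, for all $i$ and $r$,*
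$$d\big(\rho,\ \rho_r(x_r)\gamma(x)\big)\le\delta_\theta,\qquad d(\rho_i,\rho_r)\le\sqrt8\,\delta_\theta,\qquad\int|\rho_r'|\le\frac{2\sqrt{M\,\mathbb E|F|^2}}{\sigma^2}.$$

*Proof.* Itô's formula and stationarity give Eq. (7) with $b(x)=\mathbb E[F|X=x]-gLx$. Integration by parts shows that $b-\frac{\sigma^2}2D\nabla\rho/\rho$ is orthogonal to $\mathcal G$. Set
$$w=\nabla\rho/\rho-\nabla\ln\gamma,\qquad v=-gLx-\tfrac{\sigma^2}2D\nabla\ln\gamma .$$
Since $\ln\gamma$ is quadratic and $\mathbb E|X|^2<\infty$, smooth cutoffs give $\nabla\ln\gamma\in\mathcal G$. Hence $w\in\mathcal G$, and orthogonality reads
$$\tfrac{\sigma^2}2\,\mathbb E[w\cdot Dw]=\mathbb E[F\cdot w]+\mathbb E[v\cdot w].$$

By Eq. (5) and $\operatorname{tr}L=\operatorname{tr}\tilde L_r$, the function $\gamma$ solves the stationary Fokker–Planck equation with $F=0$. That is, $\operatorname{div}(\gamma v)=0$. As $v$ is linear, integration by parts gives
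$$\mathbb E[v\cdot w]=-\mathbb E[\operatorname{div}v+v\cdot\nabla\ln\gamma]=0.$$
The Cauchy–Schwarz inequality and $D\succeq\mathrm{Id}$ now yield
$$\mathbb E|w|^2\le4\,\mathbb E|F|^2/\sigma^4.\tag{8}$$

Pass to the coordinates $(x_r,z)$ with $z=G_rx$. The Jacobian is one, and $\partial_{z_j}=\partial_{x_j}$. The logarithmic Sobolev inequality for $\mathcal N(0,\Sigma)$ is $\operatorname{Ent}(u^2)\le2\|\Sigma\|\,\mathbb E|\nabla u|^2$ [17]. Apply it in $z$ to $u=\sqrt{\rho/\gamma}$ and integrate over $x_r$:
$$\mathrm{KL}(\rho\,\|\,\rho_r\gamma)\le\tfrac12\tau\Lambda\,\mathbb E|w|^2\le\delta_\theta^2.$$
This proves the first bound.

It follows that $d(\rho_r\gamma,\rho_i\gamma)\le2\delta_\theta$. Put $u_r=\sqrt{\rho_r}$ and $u_i=\sqrt{\rho_i}$, and let $P$ be convolution with $\mathcal N(0,\tau(C_r)_{ii})$. Then $d(\rho_r\gamma,\rho_i\gamma)^2=2-2\langle u_r,Pu_i\rangle$. The operator $P$ is self-adjoint with $0\le P\le1$, so polarization gives
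$$4\langle u_r,Pu_i\rangle\le\|u_r+u_i\|^2=4-\|u_r-u_i\|^2.$$
Thus $\|u_r-u_i\|^2\le8\delta_\theta^2$.

Finally, $\rho_r'$ is the integral over $z$ of $\mathbf 1\cdot\nabla\rho=\rho\,\mathbf 1\cdot w$. The third bound follows from Eq. (8). ∎

### D. Error assessment

The next lemma converts distances into information errors. Part (i) is a classical form of a known Lipschitz bound [18]. Part (iii) is a Hellinger counterpart of the known continuity of unique information in total variation [19].

**Lemma 2.** *Let $T,T'$ have conditional densities on $\mathbb R^k$ given $Y$, and let $d$ be the distance between the laws of $(Y,T)$ and $(Y,T')$. Then:*

*(i) $|I(Y;T)-I(Y;T')|\le2d\ln(eQ)$;*

*(ii) $p(y)\,|I_y(T)-I_y(T')|\le2d$;*

*(iii) some coupling of $T$ and $T'$ given $Y$ has $I(Y;T|T')\le2d\ln(eQ)$.*

*Proof.* For $a\in[0,\infty)^Q$, put $q_y=a_y^2/|a|^2$, $\Psi_y(a)=-a_y^2\ln q_y$ and $\Psi=\sum_y\Psi_y$. Write the two joint densities as $a_y(x)^2$ and $b_y(x)^2$. Then
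$$H(Y|T)=\int\Psi(a),\qquad p(y)I_y(T)=-p(y)\ln p(y)-\int\Psi_y(a).$$
Differentiation gives
$$|\nabla\Psi|^2=4|a|^2\sum_yq_y\ln^2q_y\le4|a|^2\ln^2(eQ),$$
$$|\nabla\Psi_y|^2=4|a|^2\big[q_y(\ln q_y+1-q_y)^2+q_y^2(1-q_y)\big]\le4|a|^2.$$
The first inequality uses $\ln^2q\le\ln^2(e/q)$ and concavity of $\ln^2$ on $[e,\infty)$. In the second, the bracket is at most $4/e^2+4/27<1$. The segment from $a$ to $b$ stays in the unit ball of $L^2$. Integrating along it and applying Cauchy–Schwarz proves (i) and (ii).

For (iii), take a maximal coupling for each $y$. On the event $T=T'$, the joint sub-density is $c_y^2$ with $c_y=\min(a_y,b_y)$. This event is determined by $(T,T')$, so $H(Y|T,T')\ge\int\Psi(c)$. Hence $I(Y;T|T')\le\int\Psi(b)-\int\Psi(c)$. Since $\|b-c\|_2\le d$, the same estimate applies. ∎

## III. Application to strongly coupled networks

### A. Setting

Given $\theta$, let $V$ have the law of $X_1$, and let $Z_1,Z_2,\dots$ be independent $\mathcal N(0,\tau)$ variables, independent of $V$. Define $J_0=0$ and
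$$J_k=I(Y;V,Z_1,\dots,Z_{k-1})=I(Y;V,\tau\chi^2_{k-1}),\qquad s_k=J_k-J_{k-1}.\tag{9}$$
Here $\chi^2_{k-1}$ is an independent chi-square variable, with $\chi_0^2=0$. The second form holds because $\sum_jZ_j^2$ is sufficient for $\tau$. Each $J_k$ is therefore an integral in at most two dimensions. Put
$$\eta=10\,\delta\ln(eQ).$$

Let $\omega_k(\beta)$ be the fraction of groups of size $k$ from which $\beta$ is accessible. It is non-decreasing in $k$, as one sees by adding a random source to a random group. The *order* of $\beta$ is the least $k$ with $\omega_k(\beta)\ge\frac12$. In particular, $\alpha_k$ has order $k$.

### B. Results

**Theorem 1.** *Consider any network obeying Eq. (4), any $n$ of its units, and any admissible PID.*

*(i) Every group of size $k$ satisfies $|I(Y;X_A)-J_k|\le\eta$. Groups of equal size satisfy $U(A\backslash B)\le\eta$.*

*(ii) The total mass of the atoms of order $k$ is within $6\eta$ of $s_k$.*

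*(iii) The total mass $\mu$ outside $\alpha_1,\dots,\alpha_n$ is at most $2^n\eta$. For the Williams–Beer PID, also $\mu\le10\,Q(n-1)\delta$. In all cases,*
$$|\Pi(\alpha_k)-s_k|\le6\eta+\mu.\tag{10}$$

*Proof.* (i) Choose $i\in A$. Let $\tilde X_A$ consist of $X_i$ and the vector $(X_j-X_i)_{j\in A\setminus\{i\}}$, multiplied by the inverse square root of the corresponding block of $C_i$. This map is invertible and does not depend on $\theta$.

By Lemma 1, the law of $\tilde X_A$ given $\theta$ is within $\delta_\theta$ of $\rho_i\otimes\mathcal N(0,\tau)^{\otimes(k-1)}$. Replacing $\rho_i$ by another single-unit marginal costs at most $\sqrt8\,\delta_\theta$. Average the squared distances over $\theta$ and then map $\theta$ to $Y$. For $|A|=|B|=k$, the joint laws satisfy
$$d\big((Y,\tilde X_A),(Y,V,Z_1,\dots,Z_{k-1})\big)\le4\delta,\qquad d\big((Y,\tilde X_A),(Y,\tilde X_B)\big)\le5\delta.\tag{11}$$
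Lemma 2(i) gives the first claim. Lemma 2(iii) and Eq. (2), after undoing the invertible maps, give the second.

(ii) Fix $k<n$ and let $N=\binom nk$. Averaging $U(A\backslash B)\le\eta$ over ordered pairs of distinct groups of size $k$ gives
$$\sum_\beta\Pi(\beta)\,\frac N{N-1}\,\omega_k(\beta)\big(1-\omega_k(\beta)\big)\le\eta.\tag{12}$$
Now $|\mathbf 1_{\{\omega\ge1/2\}}-\omega|\le2\omega(1-\omega)$. So the mass of order at most $k$ is within $2\eta$ of $\sum_\beta\Pi(\beta)\omega_k(\beta)$. This also holds for $k=n$, where $\omega_n=1$. By Eq. (1), the last sum is the average of $I(Y;X_A)$ over groups of size $k$, which is within $\eta$ of $J_k$. Subtracting the estimates for $k$ and $k-1$ proves (ii).

(iii) An atom with every $\omega_k\in\{0,1\}$ is a threshold atom. If $0<\omega_k(\beta)<1$, its coefficient in Eq. (12) is at least $1/N$. Hence $\mu\le\sum_k\binom nk\eta\le2^n\eta$.

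For the Williams–Beer PID, a level $t$ in Eq. (3) contributes to $\mu$ only if it lies between the smallest and largest $I_y(X_A)$ among groups of some size $k<n$. By Eq. (11) and Lemma 2(ii), that interval has length at most $10\delta/p(y)$. Summing over $k$ and $y$ with weights $p(y)$ gives the second bound. Equation (10) follows from (ii). ∎

The next result describes the values $s_k$.

**Proposition 1.** *(i) The redundancy $s_1$ is positive exactly when $V$ depends on $Y$. If $I(Y;\tau|V)>0$, then $s_k>0$ for every $k\ge2$. Otherwise all these synergies vanish.*

*(ii) If $\tau$ is a function of $Y$, then $s_2\ge s_3\ge\cdots$. Consequently,*
$$s_2\le\sum_{k=2}^ns_k\le(n-1)s_2.\tag{13}$$

*(iii) Fix the law of $(Y,V)$ and let $\tau=\tau_*e^{\kappa u(Y)}$. As $\kappa\to0$, for every $k\ge2$,*
$$s_k=\tfrac14\kappa^2\,\mathbb E\operatorname{Var}\big(u(Y)\,|\,V\big)+O(|\kappa|^3).$$
*Thus the factor $n-1$ in Eq. (13) cannot be reduced.*

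*Proof.* (i) The first claim is immediate from $s_1=I(Y;V)$. Data processing gives $J_k-J_1\le I(Y;\tau|V)$, which settles the vanishing case.

Conversely, suppose $s_k=0$ for some $k\ge2$. For almost every value of $V$, the posterior of $Y$ is a continuous function of $\sum_{j<k}Z_j^2$ that does not depend on $Z_{k-1}$. Setting the other $Z_j$ to zero shows that this function is constant. So $Z_1$ is independent of $Y$ given $V$. Centered Gaussian densities with distinct variances are linearly independent. Hence $\tau$ is also independent of $Y$ given $V$.

(ii) Given $Y$, the $Z_j$ are independent, identically distributed and independent of $V$. With $h$ denoting differential entropy,
$$s_{k+1}=h(Z_k|V,Z_1,\dots,Z_{k-1})-h(Z_1|Y).$$
This is non-increasing in $k$, by exchangeability and because conditioning reduces entropy.

(iii) Condition on $V$, with posterior $q_y$. Put $\bar u=\sum_yq_yu(y)$ and $t_y=e^{\kappa(u(y)-\bar u)}-1$. Let $P_y$ be the law of $(Z_1,\dots,Z_m)$ given $y$, let $\bar P=\sum_yq_yP_y$, and let $P_0=\mathcal N(0,\tau_*e^{\kappa\bar u})^{\otimes m}$. The conditional information is
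$$\sum_yq_y\mathrm{KL}(P_y\|P_0)-\mathrm{KL}(\bar P\|P_0).$$
The first term equals $\frac m2\sum_yq_y[t_y-\ln(1+t_y)]=\frac m4\kappa^2\operatorname{Var}_qu+O(|\kappa|^3)$. The second is at most the chi-square divergence
$$\sum_{y,y'}q_yq_{y'}(1-t_yt_{y'})^{-m/2}-1=\tfrac m2\Big(\sum_yq_yt_y\Big)^2+O(\kappa^4)=O(\kappa^4).$$
The errors are uniform in $q$. Average over $V$ and take differences in $m$. ∎

**Proposition 2.** *The order $\delta$ of the error in Theorem 1(i) is optimal.*

*Proof.* Take two units joined by a unit link, with $D=\mathrm{Id}$, $\sigma=1$ and two equiprobable states. In one, $g=K$ and $F=-X$. In the other, $g=2K$ and $F=-X-\sqrt K\,LX$.

In both states, $X_1+X_2$ is $\mathcal N(0,1)$ and independent of $X_1-X_2$. The difference has variance $(1+2K)^{-1}$ or $(1+4K+2\sqrt K)^{-1}$. Hence $\delta$ has order $K^{-1/2}$, and $J_1=O(K^{-2})$.

Let $\psi(r)$ be the information distinguishing two equiprobable centered Gaussians with variance ratio $r>1$. Then
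$$I(Y;X_1,X_2)=\psi\big(2+K^{-1/2}+O(K^{-1})\big),\qquad\psi(2)\le J_2\le\psi(2)+J_1.$$
The derivative $\psi'(r)$ is half the covariance, under the wider Gaussian, of its score with respect to $r$ and its log-posterior. Both increase strictly with the squared observation, so $\psi'(2)>0$. The error therefore has order $K^{-1/2}$. ∎

### C. Commentary

For pairs, Theorem 1(i) says that each unique term is at most $\eta$ and that
$$|R-I(Y;V)|\le2\eta,\qquad|S-I(Y;Z_1|V)|\le3\eta.$$
Redundancy is carried by the common signal, and synergy by the scale of the differences. Multiplying every $\tau$ by one constant leaves Eq. (9) unchanged, which is why synergy need not decay with synchronization.

For larger groups, super-exponentially many atoms reduce to $n$ numbers. By Proposition 1, in a strongly coupled network of 59 units, the size used in Ref. [2], a fraction approaching $57/58$ of the synergy can lie beyond pairs.

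Invertible signal leakage does not change the leading values. If $\Gamma$ is invertible and $\Gamma\mathbf 1=\mathbf 1$, then $\Gamma X$ obeys Eq. (4) with $\Gamma L\Gamma^{-1}$, $\Gamma D\Gamma^\top$ and $\Gamma F$. Renormalizing the noise covariance rescales all $\tau$ equally. Lemma 1, applied to a mixing that has both $X_1$ and $(\Gamma X)_1$ among its outputs, puts their laws within $O(\delta_\theta)$. So the $s_k$ change by $O(\delta)$, with constants depending on $\Gamma$ and the network.

## IV. Application to nonlinear oscillators

### A. Setting

Let $L$ be the Laplacian of a connected undirected graph. Let $\Xi$ collect the unrecorded variables of all oscillators, and consider
$$\mathrm dX=[f_\theta(X,\Xi)-K\epsilon_\theta LX]\,\mathrm dt+\sigma_\theta\,\mathrm dW,\qquad\mathrm d\Xi=\tilde f_\theta(X,\Xi)\,\mathrm dt+\sigma_\theta\,\mathrm dW'.\tag{14}$$
The noises are independent and standard, $\epsilon_\theta>0$, and $\sigma_\theta>0$ may be arbitrarily small. The field $b=(f_\theta,\tilde f_\theta)$ is locally Lipschitz, grows at most polynomially, and is dissipative:
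$$z\cdot b(z)\le c_0-c_1|z|^2,\qquad c_1>0.$$
Any smooth oscillator, including the Rössler system, qualifies once its field is smoothly replaced by $-z$ outside an arbitrarily large ball. The oscillators need not be identical.

Under these conditions, an equation with non-degenerate additive noise has a unique stationary law. This law is the only probability solution of the stationary Fokker–Planck equation and has a positive density. Its moments are bounded in terms of $c_0$, $c_1$, the noise and the dimension [16,20].

The same facts apply, in the coordinates $(\sqrt M\,m,\Xi)$, to the synchronized system
$$\mathrm dm=\tfrac1M\mathbf 1\cdot f_\theta(m\mathbf 1,\Xi)\,\mathrm dt+\tfrac{\sigma_\theta}{\sqrt M}\,\mathrm dW_0,\qquad\mathrm d\Xi=\tilde f_\theta(m\mathbf 1,\Xi)\,\mathrm dt+\sigma_\theta\,\mathrm dW'.\tag{15}$$
Let $\pi_\theta$ be the stationary law of $m$. In this section, Eq. (9) is evaluated with $V\sim\pi_\theta$ and with $\tau^0=\sigma_\theta^2/2\epsilon_\theta$ in place of $\tau$.

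### B. Results

**Theorem 2.** *Let $K\to\infty$ in Eq. (14), and use any admissible PID.*

*(i) For any $n$ units, $\Pi(\alpha_k)\to s_k$ and all other masses tend to zero. If $\tau^0$ is a non-constant function of $Y$, then $s_k>0$ for all $k\ge2$.*

*(ii) Suppose $\theta=(a,\epsilon)$ has independent components, the field depends only on $a$, and $\sigma$ is constant. Let $Y=(Y_a,Y_\epsilon)$ quantize the two components separately. Then*
$$s_1=I(Y_a;V),\qquad s_k=I\big(Y_\epsilon;\chi^2_{k-1}/\epsilon\big)-I\big(Y_\epsilon;\chi^2_{k-2}/\epsilon\big)\quad(k\ge2).\tag{16}$$
*These synergies are positive whenever $Y_\epsilon$ is not constant.*

*(iii) Suppose each reading is corrupted by independent $\mathcal N(0,\nu^2/K)$ noise, with $\nu>0$. For the pair $(i,j)$, the unique terms tend to zero, $R\to s_1$, and*
$$S\to I\Big(Y;\ \sqrt{\tau^0}\,\xi+\sqrt{2\nu^2/\Omega_{ij}}\;\xi'\ \Big|\ V\Big),\tag{17}$$
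*where $\xi,\xi'$ are independent standard Gaussians. If $I(Y;\tau^0|V)>0$, this limit increases strictly with $\Omega_{ij}$.*

*Proof.* (i) Since $x\cdot Lx\ge0$, the coupling preserves the dissipativity constants. All moments are therefore bounded uniformly in $K$, and $\delta=O(K^{-1/2})$. Put $m=\mathbf 1\cdot X/M$. By Lemma 1, $X-m\mathbf 1\to0$ in probability.

Apply Itô's formula to a test function of $(m,\Xi)$. The coupling drops out because $\mathbf 1^\top L=0$. By continuity and uniform integrability, every weak limit of $(m,\Xi)$ solves the stationary equation of system (15). Tightness and uniqueness then give $X_1\to\pi_\theta$ in law.

The densities of $X_1$ are tight and, by Lemma 1, have uniformly bounded variation. They are thus precompact in $L^1$, so they converge in $L^1$ and in Hellinger distance. Lemma 2 and Theorem 1 give the limits of the masses. Each $\pi_\theta$ has a positive density, so $V$ never excludes a state. Hence $I(Y;\tau^0|V)=H(\tau^0|V)>0$ when $\tau^0$ is a non-constant function of $Y$, and Proposition 1(i) applies.

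(ii) System (15) does not contain $\epsilon$. So $(Y_a,V)$ is independent of $(Y_\epsilon,\chi^2_{k-1}/\epsilon)$, and $J_k$ is the sum of the two informations. Also $I(Y;\tau^0|V)=H(Y_\epsilon)$, which gives positivity.

(iii) By Lemma 1 and part (i), the law of $(X_i,\sqrt K(X_j-X_i))$ given $\theta$ converges in $L^1$ to $\pi_\theta\otimes\mathcal N(0,\tau^0\Omega_{ij})$. Read-out noise adds an $\mathcal N(0,2\nu^2)$ variable to the second coordinate and a vanishing shift to the first. Translations are continuous in $L^1$, so the limit becomes $\pi_\theta\otimes\mathcal N(0,\tau^0\Omega_{ij}+2\nu^2)$. Both single-unit laws still converge to $\pi_\theta$. Lemma 2 and Eqs. (1) and (2) give the stated limits.

For monotonicity, write $T_t=\sqrt{\tau^0}\,\xi+\sqrt t\,\xi'$. For $t'>t$, obtain $T_{t'}$ from $T_t$ by adding independent Gaussian noise. Equality in data processing would require $P(Y|V,T_t)=P(Y|V,T_{t'})$ almost surely. Given $V$, the pair $(T_t,T_{t'})$ has a positive density, so both posteriors would depend on $V$ alone. Linear independence of Gaussian densities would then force $I(Y;\tau^0|V)=0$. ∎

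### C. Commentary

Part (ii) concerns the type of design used in Ref. [2], where a bifurcation parameter and a coupling strength are swept on a product grid. In the limit, redundancy measures only the bifurcation parameter and synergy only the coupling. The synergies in Eq. (16) do not depend on the oscillator, the graph or the noise level. If the coupling alone is varied, the limiting information is entirely synergistic, although every link is attractive and all signals converge to one another.

Adding a link of weight $c$ between $i$ and $j$ lowers $\Omega_{ij}$ to $\Omega_{ij}/(1+c\,\Omega_{ij})$. By part (iii), it strictly lowers their synergy. This has the same direction as the lower synergy of connected Rössler pairs reported in Ref. [2], although those simulations had no read-out noise.

## V. Application to synchronous and asynchronous states

### A. Setting

The oscillator targets of Ref. [2] also include asynchronous states, and coexistence was seen in the state-specific terms of the synchronized ones. For a pair $(i,j)$, these Williams–Beer terms are
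$$R_y=\min_{l\in\{i,j\}}I_y(X_l),\qquad S_y=I_y(X_i,X_j)-\max_{l\in\{i,j\}}I_y(X_l).$$
We now allow arbitrary conditional laws, including singular laws on deterministic attractors.

Let $\mathcal S$ be a set of states, regarded as synchronized. Let $p_{\rm e}$ be the error probability of any test of $Y\in\mathcal S$ based on $(X_i,X_j)$, such as a threshold on $|X_i-X_j|$. Write $h_2$ for the binary entropy. For $y\in\mathcal S$, define
$$\Delta_A(y)=-\mathbb E\big[\ln P(Y\in\mathcal S\,|\,X_A)\ \big|\ Y=y\big],\qquad\Delta(y)=\min\{\Delta_i(y),\Delta_j(y)\}.$$

### B. Results

**Theorem 3.** *Let $y\in\mathcal S$.*

*(i) For every system,*
$$S_y\ge\Delta(y)-h_2(p_{\rm e})/p(y).\tag{18}$$
*If $X_i=X_j$ almost surely in $\mathcal S$ and $X_i\ne X_j$ almost surely outside it, then $S_y=\Delta(y)$.*

*(ii) Suppose the states in $\mathcal S$ obey Eq. (4). Compute $\delta$, and the specific informations $I^{\mathcal S}_y$, conditionally on $Y\in\mathcal S$. Then*
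$$\Big|S_y-\Delta(y)-\big[I_y^{\mathcal S}(V,Z_1)-I_y^{\mathcal S}(V)\big]\Big|\le\frac{h_2(p_{\rm e})+16\delta}{p(y)}.\tag{19}$$

*Proof.* Factor $P(y|X_A)=P(Y\in\mathcal S|X_A)\,P(y|X_A,Y\in\mathcal S)$. This gives
$$I_y(X_A)=I_y^{\mathcal S}(X_A)-\ln P(Y\in\mathcal S)-\Delta_A(y),$$
and therefore
$$S_y=\min_{l\in\{i,j\}}\big[\Delta_l(y)+I^{\mathcal S}_y(X_i,X_j)-I^{\mathcal S}_y(X_l)\big]-\Delta_{\{i,j\}}(y).\tag{20}$$
The quantity $p(y)\Delta_{\{i,j\}}(y)$ is one of the non-negative contributions to $H(\mathbf 1_{\{Y\in\mathcal S\}}|X_i,X_j)$. By Fano's inequality, it is at most $h_2(p_{\rm e})$. The difference of specific informations in Eq. (20) is non-negative by data processing, which proves Eq. (18).

In the stated exact case, that difference is zero, and testing $X_i=X_j$ gives $p_{\rm e}=0$.

For (ii), Eq. (11) and Lemma 2(ii) place $I^{\mathcal S}_y(X_i,X_j)$ and $I^{\mathcal S}_y(X_l)$ within $8\delta/p(y|\mathcal S)\le8\delta/p(y)$ of $I^{\mathcal S}_y(V,Z_1)$ and $I^{\mathcal S}_y(V)$, respectively. Substitute into Eq. (20). ∎

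### C. Commentary

The redundancy $R_y$ is positive when each unit's law in state $y$ differs from its average law. The term $\Delta(y)$ is positive when each unit's law in state $y$ overlaps its asynchronous law, meaning that the two are not mutually singular. Under these two conditions, redundancy and synergy coexist as soon as $h_2(p_{\rm e})<p(y)\Delta(y)$.

Equation (19) separates the synergy into two contributions. The first comes from detecting synchrony, which a pair does better than one unit. The second comes from measuring how tight that synchrony is.

## VI. Discussion and conclusions

The coexistence observed in Ref. [2] is a provable property of strongly coupled networks. It extends to every interaction order, and its limiting values are the same for all admissible decompositions. Pairwise mechanisms thus generate synergy of every order, with an exact criterion for its presence and an explicit formula for its size. This is consistent with the need for frustrated interactions found in Ref. [8], which concerns synergy among the units in one fixed state.

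The results have three limits. First, Theorems 1 and 2 and Eq. (19) require dynamical noise, and the bounds are informative when $g\sigma^2\gg\Lambda\,\mathbb E|F|^2$. We do not claim that the systems of Ref. [2] lie in that range. Only Theorem 3(i) applies to them without further assumptions, and their connection-dependent redundancy is not explained here. Second, definitions that allow negative atoms or violate Eq. (2) are not covered, although the estimate for $I(Y;X_A)$ holds regardless. Third, all statements concern true information values, and finite-sample estimation is a separate problem.

Equations (16) and (17) can be tested in a circuit with injected noise. The first predicts the same synergies for different oscillators and wirings under the same coupling sweep. The second predicts that added read-out noise ranks pairs by effective resistance.

## References

[1] P. L. Williams and R. D. Beer, "Nonnegative decomposition of multivariate information," arXiv:1004.2515 (2010).

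[2] C. Barà et al., "Redundant and synergistic interactions in a complex network of single-transistor electronic chaotic oscillators and in neurophysiological recordings," arXiv:2512.13570 (2025).

[3] C. Barà, Y. Antonacci, M. Iovino, I. Lazic, and L. Faes, "Partial information decomposition for mixed discrete and continuous random variables," arXiv:2409.13506.

[4] N. Brenner, S. P. Strong, R. Koberle, W. Bialek, and R. R. de Ruyter van Steveninck, "Synergy in a neural code," Neural Comput. **12**, 1531 (2000).

[5] A. B. Barrett, "Exploration of synergistic and redundant information sharing in static and dynamical Gaussian systems," Phys. Rev. E **91**, 052802 (2015).

[6] O. Sheelo, T. Golan, and A. Pakman, "Gaussian BROJA partial information decomposition in closed form," arXiv:2610.13464 (2026).

[7] A. Lyu, A. Clark, and N. Raviv, "Closed-form Gaussian estimators for multi-source partial information decomposition," arXiv:2605.09919 (2026).

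[8] E. Caprioglio, P. A. M. Mediano, and L. Berthouze, "Synergistic motifs in Gaussian systems," arXiv:2505.24686.

[9] N. Van Santen, Y. Rosseel, and D. Marinazzo, "Between Hi-Fi and MMI: the overlap of redundancy and synergy in partial information decomposition," arXiv:2611.08131 (2026).

[10] N. Tabareau, J.-J. Slotine, and Q.-C. Pham, "How synchronization protects from noise," arXiv:0801.0011.

[11] G. S. Medvedev, "Synchronization of coupled stochastic limit cycle oscillators," arXiv:0911.5520.

[12] A. Liardi, K. J. A. Down, G. Blackburne, M. Neri, and P. A. M. Mediano, "The mathematical landscape of partial information decomposition: A comprehensive review of properties and measures," arXiv:2603.06678 (2026).

[13] N. Bertschinger, J. Rauh, E. Olbrich, J. Jost, and N. Ay, "Quantifying unique information," Entropy **16**, 2161 (2014).

[14] "A theory of higher-order interactions through mereological refinement," arXiv:2612.39013 (2026).

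[15] V. I. Bogachev and M. Röckner, "Regularity of invariant measures on finite and infinite dimensional spaces and applications," J. Funct. Anal. **133**, 168 (1995).

[16] V. I. Bogachev, N. V. Krylov, M. Röckner, and S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations* (AMS, 2015), Chaps. 1–4.

[17] L. Gross, "Logarithmic Sobolev inequalities," Am. J. Math. **97**, 1061 (1975).

[18] M. L. Liu, F. Kanitschar, A. Arqand, and E. Y.-Z. Tan, "Lipschitz continuity of quantum-classical conditional entropies with respect to angular distance and related properties," arXiv:2210.04874.

[19] J. Rauh, P. K. Banerjee, E. Olbrich, G. Montúfar, and J. Jost, "Continuity and additivity properties of information decompositions," arXiv:2204.10982.

[20] R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed. (Springer, 2012).
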